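\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\large\bf The generalized Busemann--Petty problem without symmetry:\\ maximal sections of dimension $3$}
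\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 10pt
\begin{center}
\begin{minipage}{14cm}
{\bf Abstract:} Lin, Liu and Xiong proved that an origin-symmetric convex body with smaller $3$-dimensional central sections has smaller volume. We remove the symmetry assumption from both bodies, at the cost of a factor tending to $1$ in the volume radius. If the maximal $3$-dimensional sections of a convex body $K\subset\R^n$ are no larger than the parallel maximal sections of a convex body $L$, then $\V_n(K)^{1/n}\le(1+C\log n/\sqrt n)\V_n(L)^{1/n}$. No such asymptotic comparison holds for any other fixed dimension of the sections. We also prove that $\V_n(K)\le\V_n(L)$ whenever every $3$-dimensional ellipsoid in $K$ can be translated into $L$.
\end{minipage}
\end{center}

\section{\bf Introduction}

We work in $\R^n$ with $n\ge4$. Convex bodies are compact and have interior points, and they are not assumed symmetric unless we say so. We write $B_n$ and $\Sp^{n-1}$ for the unit ball and sphere, $\V_m$ for $m$-dimensional volume, and $G(n,m)$ for the set of $m$-dimensional linear subspaces. The letters $C,c$ stand for positive constants, absolute unless otherwise indicated, whose values may change from line to line.

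The \emph{generalized Busemann--Petty problem}, formulated by Zhang \cite{Zh96}, is the following.

\smallskip
$\mathbf{(GBP).}$ Suppose that origin-symmetric convex bodies $K,L\subset\R^n$ satisfy $\V_m(K\cap E)\le\V_m(L\cap E)$ for all $E\in G(n,m)$. Must $\V_n(K)\le\V_n(L)$?
\smallskip

For $m=n-1$ this is the question of Busemann and Petty \cite{BP}, whose answer is affirmative exactly in dimensions at most $4$; see \cite{Ga,Zh99,GKS}. Bourgain and Zhang \cite{BZ} gave a negative answer for $m\ge4$; see also \cite{Ko,RZ}. Recently Lin, Liu and Xiong \cite{LLX} gave an affirmative answer in the remaining cases $m=2,3$.

A body without a center has no central sections. Their usual substitute is the \emph{inner section function}
\[
M_K(E)=\max_{x\in\R^n}\V_m(K\cap(E+x)),\qquad E\in G(n,m).
\]
By Brunn's theorem, $M_K(E)=\V_m(K\cap E)$ if $K$ is origin-symmetric. So (GBP) is the symmetric case of the next question.

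\smallskip
$\mathbf{(MBP).}$ Suppose that convex bodies $K,L\subset\R^n$ satisfy $M_K\le M_L$ on $G(n,m)$. How large can $\V_n(K)/\V_n(L)$ be?
\smallskip

The maximal sections need not have a common point, and $M_K$ is not given by a Radon transform. For hyperplanes, Gardner, Ryabogin, Yaskin and Zvavitch \cite{GRYZ} showed that $M_K$ does not determine $K$ up to translation and reflection, answering a question of Klee. Nazarov, Ryabogin and Zvavitch \cite{NRZ} showed that it does not even characterize balls. For $m=3$ one can apply \cite{LLX} to $K-K$ and $L-L$, using Rudelson's estimate \cite{Ru} for sections of the difference body and the Rogers--Shephard inequality. This bounds the ratio in (MBP) by $C^n$. Our main result removes the exponential loss.

\begin{thm}\label{main}
Let $K$ and $L$ be convex bodies in $\R^n$ with $M_K\le M_L$ on $G(n,m)$.
\begin{itemize}
\item[(1)] If $m=3$, then $\V_n(K)\le e^{C\sqrt n\log n}\,\V_n(L)$.
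\item[(2)] If $m=2,3$ and $L$ is origin-symmetric, then $\V_n(K)\le n^C\,\V_n(L)$.
\end{itemize}
\end{thm}

In particular, the maximal $3$-dimensional sections of an arbitrary convex body determine $\V_n(K)^{1/n}$ up to a factor $1+O(\log n/\sqrt n)$. When both bodies are origin-symmetric, the method gives the factor $1$ and recovers the theorem of \cite{LLX} (Remark 1). We have not determined the optimal factors in (1) and (2); in particular, we do not know whether they are bounded. If sections are replaced by inscribed ellipsoids, there is no loss at all.

\begin{thm}\label{ell}
Let $K$ and $L$ be convex bodies in $\R^n$. If every $3$-dimensional ellipsoid contained in $K$ has a translate contained in $L$, then $\V_n(K)\le\V_n(L)$.
\end{thm}

The value $m=3$ in Theorem \ref{main}(1) can be neither raised nor lowered.

\begin{thm}\label{sharp}
For each $m\ne3$ there is $c_m>1$ with the following property. For all large $n$ there are convex bodies $K,L\subset\R^n$ with $M_K\le M_L$ on $G(n,m)$ and $\V_n(K)\ge c_m^n\V_n(L)$.
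\end{thm}

Thus, for fixed $m$, the supremum in (MBP) is $e^{o(n)}$ if and only if $m=3$.

We now describe the proof. As in \cite{LLX}, volume is expressed through a Hessian determinant which is nonnegative by convexity. The determinant in \cite{LLX} is a function of linear subspaces. Ours is a function of ellipsoids modulo translations, that is, of $n\times3$ matrices $A$.

First, to a convex rotation-invariant function $\Phi$ of $A$ we attach the measure
\[
d\nu_\Phi=e^{-\Phi-\la A,\nabla\Phi\ra}\det\cH_\Phi\,dA,
\]
where $\cH_\Phi$ is the quaternionic Hessian. Its total mass $Z(\Phi)$ decreases when $\Phi$ increases.

Second, for a convex function $V$ on $\R^n$, let $\Phi_V(A)$ be the least mean value of $V$ over a translate of $A\Sp^2$. We prove in Theorem \ref{mix} that
\[
Z(\Phi_V)=(2\pi)^n\int_{\R^n}e^{-V}dx,
\]
with no symmetry assumption on $V$. This yields Theorem \ref{ell}.

Finally, we interpolate between the functions $\Phi$ belonging to $K$ and to $L$. Along the way, the maximal section of $L$ in a typical direction is shown to be almost an ellipsoid, so that the hypothesis on sections controls the derivative of $\log Z$.

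The quaternionic Monge--Amp\`ere operator and its integration by parts go back to Alesker \cite{Al}. Lemma \ref{bog} adapts the classical form of Bogoliubov's inequality, which Mermin \cite{Me} used to exclude symmetry breaking. An analogous link between inscribed ellipses and the complex Monge--Amp\`ere operator appears in \cite{BLM}.

Section 2 fixes the notation. Theorems \ref{ell}, \ref{main} and \ref{sharp} are proved in Sections 3, 4 and 5, respectively. Classical facts on convex bodies can be found in \cite{Sch}.

\section{\bf Preliminaries}

\subsection{The quaternionic Hessian}
Identify $\R^3$ with the imaginary quaternions, with standard basis $e_1,e_2,e_3$. For $x,y\in\R^3$ we have $xy=-\la x,y\ra+x\times y$ and $\sum_ce_cxe_c=x$.

Let $\cX$ be the space of real $n\times3$ matrices $A$, with rows $q_1,\dots,q_n\in\R^3$ and Euclidean norm $|A|$. Let $\partial_{jc}$ be the derivative in the $c$-th coordinate of $q_j$. Put $D_j=\sum_ce_c\partial_{jc}$ and $\bar D_j=-D_j$, the units acting on the left. For real $F$, write $DF$ for the row $(D_1F,\dots,D_nF)$. Then
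\begin{equation}\label{euler}
\sum_j(D_jF)\bar q_j=\cE F+JF,\qquad \cE F=\la A,\nabla F\ra,\quad JF=\sum_jq_j\times D_jF.
\end{equation}
For $k\in\R^3$, the number $\la k,JF\ra$ is the derivative of $F$ along the rotation $\dot q_j=k\times q_j$.

The \emph{quaternionic Hessian} of a real function $\Phi$ is $\cH_\Phi=(\bar D_iD_j\Phi)_{i,j}$. It equals its conjugate transpose, and for a column $\psi\in\HH^n$,
\[
\psi^*\cH_\Phi\psi=\sum\overline{e_c\psi_i}\,(\partial_{ic}\partial_{jd}\Phi)\,e_d\psi_j .
\]
Hence $\cH_\Phi$ is positive definite whenever the real Hessian $\nabla^2\Phi$ is. In that case $\det\cH_\Phi$ denotes the fourth root of its determinant as an operator on $\R^{4n}$. Thus $d\log\det\cH=\re\tr(\cH^{-1}d\cH)$.

A smooth real function is \emph{tempered} if it and all its derivatives grow at most polynomially. It is \emph{admissible} if its Hessian is bounded below by a positive multiple of the identity and each derivative of order at least $2$ is bounded. A \emph{potential} is an admissible function $\Phi$ on $\cX$ with $\Phi(AR)=\Phi(A)$ for all $R\in{\rm SO}(3)$. A potential has its minimum at $0$, so
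\begin{equation}\label{min}
\cE\Phi\ge\Phi-\Phi(0)\ge0 .
\end{equation}
Given a potential $\Phi$, put $N=\cH_\Phi^{-1}$ and
\[
\Gamma(F,G)=DF\,N\,(DG)^*\in\HH,\qquad
\Delta_\Phi=\sum e_cN_{ji}\bar e_d\,\partial_{jc}\partial_{id}.
\]
Interchanging $(j,c)$ and $(i,d)$ conjugates the coefficient. So $\Delta_\Phi$ is a real operator, and $\Delta_\Phi G=\re\tr(N\cH_G)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|\Gamma(F,G)|^2\le\Gamma(F,F)\Gamma(G,G),\qquad
\Gamma(F,F)=\max_{\psi\ne0}\frac{|DF\,\psi|^2}{\psi^*\cH_\Phi\psi}.
\end{equation}

\subsection{Functions on the two-dimensional sphere}
Under the sign $\E$, the point $\theta$ is uniformly distributed on $\Sp^2$. Let $\cY_l$ be an orthonormal basis of the real spherical harmonics of degree $l$. At every point of $\Sp^2$,
\begin{equation}\label{add}
\sum_{Y\in\cY_l}Y^2=2l+1,\qquad \sum_{Y\in\cY_l}|\nabla_SY|^2=(2l+1)l(l+1).
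\end{equation}
Let $z_Y=Y\theta+\nabla_SY$ be the gradient of the $1$-homogeneous extension of $Y$. For $l\ge2$ we have $\E z_Y=3\E(Y\theta)=0$.

Let $\Omega_c=(\theta\times\nabla)_c$, so that $\sum_c\Omega_c^2=\Delta_S$, and $[\Omega_1,\Omega_2]=-\Omega_3$ cyclically. For $\chi:\Sp^2\to\HH$ put $\cD\chi=\sum_c(\Omega_c\chi)e_c$. Equivalently, $d\chi\wedge d\theta$ is $\cD\chi$ times the area form. The operator $\cD$ is symmetric and $\cD^2-\cD=-\Delta_S$. Its eigenvalues in degree $l\geq 1$ are therefore $l+1$ and $-l$. Hence $\cD$ is invertible on smooth functions of mean zero, and
\begin{equation}\label{dirac}
\E|d\chi|^2\le2\,\E|\cD\chi|^2 .
\end{equation}
Rotations act on $\HH$ as automorphisms, and $\cD$ commutes with $\chi\mapsto R\circ\chi\circ R^{-1}$.

\subsection{Approximation of a convex body}
For a convex body $K\subset\R^n$ let
\[
\cK=\{A\in\cX:\ AB_3\text{ has a translate in }K\},\qquad
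\delta_K(A)=\min_{b\in\R^n}\E\dist(b+A\theta,K)^2 .
\]
The set $\cK$ is a convex body with $0$ in its interior. The function $\delta_K$ is continuous, vanishes exactly on $\cK$, and grows quadratically. By compactness, a continuous function $F$ of at most quadratic growth with $F\le0$ on $\cK$ satisfies, for each $\beta>0$,
\begin{equation}\label{pen}
F\le\beta+C(F,\beta,K)\,\delta_K\quad\text{on }\cX.
\end{equation}
For $\Lambda\ge1$, mollify $\Lambda\dist(\cdot,K)^2$ with a narrow even kernel and add a small multiple of $|x|^2$. This gives an admissible function $V_{K,\Lambda}$, even if $K=-K$, such that
\begin{equation}\label{app}
V_{K,\Lambda}\ge\Lambda\dist(\cdot,K)^2\ \text{ on }\R^n,\qquad V_{K,\Lambda}\le1/\Lambda\ \text{ on }K.
\end{equation}

\section{\bf Proof of Theorem \ref{ell}}

For a potential $\Phi$ define
\[
\Psi=\Phi+\cE\Phi,\qquad d\nu_\Phi=e^{-\Psi}\det\cH_\Phi\,dA,\qquad Z(\Phi)=\nu_\Phi(\cX).
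\]
We write $[F]=Z(\Phi)^{-1}\int F\,d\nu_\Phi$. By \eqref{min}, the density of $\nu_\Phi$ has Gaussian decay.

\begin{lem}\label{ibp}
If $\Phi$ is a potential and $F,G$ are tempered, then
\[
[\Gamma(F,G)]=[F\,(\cE G-\Delta_\Phi G-JG)].
\]
\end{lem}

\begin{proof}
Differentiating $N=\cH_\Phi^{-1}$ and $\log\det\cH_\Phi$ gives
\[
\sum_jD_jN_{ji}=-\sum e_cN_{ja}\bar e_d\,(\partial_{jc}\partial_{ad}D_b\Phi)N_{bi}
=-\sum_b\Delta_\Phi(D_b\Phi)N_{bi}
\]
and $D_b\log\det\cH_\Phi=\Delta_\Phi(D_b\Phi)$. Hence $\sum_jD_j(N_{ji}\det\cH_\Phi)=0$ for each $i$.

By invariance $J\Phi=0$, so $\sum_j(D_j\Phi)\bar q_j=\cE\Phi$. Applying $\bar D_i$, we get
\[
\sum_j(\cH_\Phi)_{ij}\bar q_j+D_i\Phi=\bar D_i\cE\Phi .
\]
This says that $\sum_iN_{ji}\bar D_i\Psi=\bar q_j$. By \eqref{euler}, $\Gamma(G,\Psi)=\cE G+JG$, and by conjugation $\Gamma(\Psi,G)=\cE G-JG$. Consequently
\[
\sum_{i,j}D_j\big(Fe^{-\Psi}\det\cH_\Phi\,N_{ji}\bar D_iG\big)
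=\big(\Gamma(F,G)-F(\cE G-JG)+F\Delta_\Phi G\big)e^{-\Psi}\det\cH_\Phi .
\]
The left side has integral zero.
\end{proof}

Taking imaginary parts, and then taking $F=1$ and $G=\Phi$, we obtain
\begin{equation}\label{kms}
[\im\Gamma(F,G)]=-[F\,JG],\qquad [\cE\Phi]=n .
\end{equation}
Let $\Phi_t$ be a smooth family of potentials with $\dot\Phi_t$ tempered, all bounds being locally uniform in $t$. Differentiation under the integral and Lemma \ref{ibp} with $F=1$ give
\begin{equation}\label{var}
\frac d{dt}\log Z(\Phi_t)=[-\dot\Phi_t-\cE\dot\Phi_t+\Delta_{\Phi_t}\dot\Phi_t]=-[\dot\Phi_t].
\end{equation}
Applied to a segment of potentials, this shows that
\begin{equation}\label{mono}
\Phi\le\Phi'\quad\Longrightarrow\quad Z(\Phi)\ge Z(\Phi').
\end{equation}

Next we construct potentials. Fix $\eps\in[0,1]$ and let $y=r\theta$, where $r=1+\eps\tau$ and $\tau$ is a standard exponential variable independent of $\theta$. In this section and the next, $\E$ denotes the mean over $y$. For an admissible function $V$ on $\R^n$, put
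\[
\Phi_V^\eps(A)=\min_{b\in\R^n}\E V(b+Ay),\qquad\Phi_V=\Phi_V^0 .
\]
The function $(b,A)\mapsto\E V(b+Ay)$ is admissible. By the implicit function theorem, the minimizer $b(A)$ is smooth with bounded derivatives, and $\Phi_V^\eps$ is a potential. Also $b(AR)=b(A)$ for $R\in{\rm SO}(3)$. Spherical means of a convex function increase with the radius, so $\Phi_V^\eps\ge\Phi_V$. Write
\[
X_y=b(A)+Ay,\qquad\Sigma=\E\nabla^2V(X_y),\qquad g=\Sigma^{-1}\E\big(y\,\nabla^2V(X_y)\big).
\]
Here $g$ is an $n\times n$ matrix of imaginary quaternions, and $g^*\Sigma=-\Sigma g$.

\begin{lem}\label{hess}
We have $\E\nabla V(X_y)=0$, and $D(f(X_y))=\nabla f(X_y)^T(y-g)$ for every smooth $f$. Moreover,
\[
\cH_{\Phi_V^\eps}=\E\,(y-g)^*\nabla^2V(X_y)(y-g).
\]
For $\eps=0$ this matrix equals $\Sigma(1+g^2)$.
\end{lem}

\begin{proof}
The first identity is the equation for the minimizer. Differentiating it gives $D_jb_k=-g_{kj}$, which proves the second. Since $b$ is a minimizer, $D_j\Phi_V^\eps=\E\,y\,\partial_jV(X_y)$. Thus the quaternionic Hessian is $\E(y-g)^*\nabla^2V(X_y)\,y$. The last factor may be replaced by $y-g$, because $\E(y-g)^*\nabla^2V(X_y)=0$. If $|y|=1$, the result is $\Sigma-g^*\Sigma g=\Sigma(1+g^2)$.
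\end{proof}

\begin{thm}\label{mix}
Let $V$ be admissible, $\eps=0$ and $\theta\in\Sp^2$. The image of $\nu_{\Phi_V}$ under $A\mapsto X_\theta$ is $(2\pi)^ne^{-V}dx$. In particular, $Z(\Phi_V)=(2\pi)^n\int e^{-V}$.
\end{thm}

\begin{proof}
\textbf{Step 1.} An algebraic identity.

Let $\theta'\in\Sp^2\setminus\{\theta\}$, $U=(1+g^2)^{-1}$ and $\Theta=(\theta-g)U(g-\theta')$. Then $\theta\Theta\theta'=-(1+\theta g)U(g\theta'+1)$. Expanding both products and using $Ug=gU$, we find
\begin{equation}\label{alg}
\Theta+\theta\Theta\theta'=-1-\theta\theta'.
\end{equation}
Let $F=f(X_\theta)$ and $G=h(X_{\theta'})$, with $f,h$ smooth. By Lemma \ref{hess},
\[
\Gamma(F,G)=\nabla f(X_\theta)^T\,\Theta\,\Sigma^{-1}\nabla h(X_{\theta'}).
\]
Every quaternion $\Gamma$ satisfies $\re(\theta\Gamma\theta')=-\la\theta,\theta'\ra\re\Gamma+\la\theta\times\theta',\im\Gamma\ra$. So the real part of \eqref{alg} gives
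\begin{equation}\label{key}
\re\Gamma(F,G)+\la k,\im\Gamma(F,G)\ra=-\nabla f(X_\theta)^T\Sigma^{-1}\nabla h(X_{\theta'}),
\qquad k=\frac{\theta\times\theta'}{1-\la\theta,\theta'\ra}.
\end{equation}

\textbf{Step 2.} The image measure is a multiple of $e^{-V}dx$.

Take $f\in C_c^\infty(\R^n)$ and $h=\partial_iV$. We average \eqref{key} over $A$ and $\theta'$, noting that $|k|$ is integrable in $\theta'$. The mean of $G$ over $\theta'$ is identically zero, so the first term contributes nothing. The right side contributes $-[\partial_if(X_\theta)]$.

By \eqref{kms}, the second term may be replaced by $-F\la k,JG\ra$. Since $b$ is rotation invariant, $\la k,JG\ra$ is the derivative of $h(X_{\theta'})$ with respect to $\theta'$ in the direction $\theta'\times k$. This derivative is $-\cot(\varphi/2)\,\partial_\varphi$, where $\varphi$ is the polar angle measured from $\theta$. Let $H(\varphi)$ be the mean of $h(X_{\theta'})$ over the circle with polar angle $\varphi$. The mean of $\la k,JG\ra$ over $\theta'$ is
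\[
-\frac12\int_0^\pi(1+\cos\varphi)H'(\varphi)\,d\varphi=H(0)-\frac12\int_0^\pi H(\varphi)\sin\varphi\,d\varphi=\partial_iV(X_\theta).
\]
Therefore $[(f\partial_iV)(X_\theta)]=[\partial_if(X_\theta)]$ for all $f$ and $i$. In other words, $e^V$ times the image measure has zero distributional gradient.

\textbf{Step 3.} The constant.

Let $V_t=(1-t)|x|^2/2+tV$. The $t$-derivative of $\Phi_{V_t}$ is $\E\dot V_t(X_\theta)$. By \eqref{var} and Step 2, the functions $\log Z(\Phi_{V_t})$ and $\log\int e^{-V_t}$ have the same derivative. At $t=0$ we have $\Phi=|A|^2/6$, $\Psi=|A|^2/2$ and $\cH_\Phi=I$. So the ratio is $(2\pi)^{3n/2}/(2\pi)^{n/2}$.
\end{proof}

\noindent{\bf Remark 1.} Theorem \ref{mix} contains the result of \cite{LLX}. Let $K,L$ satisfy the hypothesis of (GBP) with $m=2$ or $3$. Then $\E\|A\theta\|_K^{-m}\le\E\|A\theta\|_L^{-m}$ for all $A$ of rank $3$; for $m=2$, average over great circles. For the even function $V=V_{K,\Lambda}$ we have $b=0$, so $\int\|x\|_K^{-m}e^{-V}\le\int\|x\|_L^{-m}e^{-V}$. Letting $\Lambda\to\infty$ gives $\int_{\Sp^{n-1}}\rho_K^n\le\int_{\Sp^{n-1}}\rho_L^m\rho_K^{n-m}$ for the radial functions. H\"older's inequality yields $\V_n(K)\le\V_n(L)$.

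\begin{proof}[\bf Proof of Theorem \ref{ell}]
Matrices of rank $3$ are dense in $\cK$, so $AB_3$ has a translate in $L$ for every $A\in\cK$. Put $W=V_{L,\Lambda'}$ and $V=V_{K,\Lambda}$. Then $\Phi_W\le1/\Lambda'$ on $\cK$. By \eqref{pen} and \eqref{app}, for all large $\Lambda$,
\[
\Phi_W\le2/\Lambda'+\Lambda\delta_K\le2/\Lambda'+\Phi_V.
\]
Now \eqref{mono} and Theorem \ref{mix} give $\int e^{-V}\le e^{2/\Lambda'}\int e^{-W}$. Let $\Lambda\to\infty$ and then $\Lambda'\to\infty$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}

The first lemma bounds quantities that transform nontrivially under rotations.

\begin{lem}\label{bog}
Let $l\ge1$. Suppose that tempered functions $F_Y$ depend linearly on a spherical harmonic $Y$ of degree $l$, and that $F_Y(AR)=F_{Y\circ R^{-1}}(A)$ for $R\in{\rm SO}(3)$. Then, for every potential,
\[
\sum_{Y\in\cY_l}[F_Y^2]\le\frac2l\sum_{Y\in\cY_l}[\Gamma(F_Y,F_Y)].
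\]
\end{lem}

\begin{proof}
The operators $J_c=\la e_c,J\ra$ act on the vector $(F_Y)_Y$ by constant skew matrices whose squares sum to $-l(l+1)I$. Hence $\sum_{c,Y}(J_cF_Y)^2=l(l+1)\sum_YF_Y^2$, and the same identity holds for the quadratic form $F\mapsto\Gamma(F,F)$. By \eqref{kms} and \eqref{cs},
\[
l(l+1)\sum_Y[F_Y^2]=-\sum_{c,Y}[\la e_c,\im\Gamma(J_cF_Y,F_Y)\ra]
\le\sqrt{3l(l+1)}\sum_Y[\Gamma(F_Y,F_Y)].\qedhere
\]
\end{proof}

Let $W$ be admissible on $\R^n$. From now on $b$, $X_y$ and $g$ refer to $\Phi_W^\eps$. For fixed $A$, the function $w(y)=W(X_y)$ is convex on $\R^3$. Writing $\E_r$ and $\E_\theta$ for the partial means, define
\[
v(\theta)=\E_r\nabla w(r\theta),\qquad s(r)=\E_\theta\la\nabla w(r\theta),\theta\ra\ge0,\qquad p=\E\la v,\theta\ra=\E s(r).
\]
By Lemma \ref{hess}, $\E v=0$. For $\eps>0$, we measure the deviation of $v$ from the field $p\theta$ by
\[
\cA=\sum_{l\ge2}l^{-2}e^{-\eps^2l^2}\sum_{Y\in\cY_l}F_Y^2,\qquad F_Y=\E\la v,z_Y\ra .
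\]

\begin{lem}\label{round}
Let $\Phi=\Phi_0+t\Phi_W^\eps$, where $\Phi_0$ is a potential and $t>0$.
\begin{itemize}
\item[(1)] If $\eps>0$, then $[\cA]\le C[p]/(t\eps)$.
\item[(2)] If $\eps=0$ and $W$ is even, then $[\Var_\theta w(\theta)]\le C[p]/t$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $A$ and $\psi\in\HH^n$. As functions of $y$, put
\[
\zeta=(y-g)\psi,\qquad Q=\zeta^*\nabla^2W(X_y)\zeta,\qquad
\eta(a)=(Aa)^T\nabla^2W(X_y)\zeta\quad(a\in\R^3).
\]
Lemma \ref{hess} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Q}
t\,\E Q\le\psi^*\cH_\Phi\psi,\qquad|\eta(a)|^2\le\la\nabla^2w\,a,a\ra\,Q .
\end{equation}
With $u=\nabla W(X_y)^T\psi$ and $\tilde u=-\nabla W(X_y)^Tg\psi$, the $1$-form $\eta$ is
\begin{equation}\label{eta}
\eta=y\,du+d\tilde u .
\end{equation}
Let $\kappa_1=\la\nabla^2w(y)\theta,\theta\ra$, and let $\kappa_2$ be the trace of $\nabla^2w(y)$ on $\theta^\perp$. Then $\E_\theta\kappa_1=s'(r)$ and $\E_\theta\kappa_2=2s(r)/r$. Hence $\E\kappa_2\le2p$. For $\eps>0$, integration by parts in $r$ gives $\E\kappa_1=(p-s(1))/\eps\le p/\eps$.

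(1) Let $l\ge2$. Differentiating $F_Y=\E\la\nabla W(X_y),Az_Y\ra$, we get
\[
DF_Y\,\psi=\E\big(z_Yu+\eta(z_Y)\big).
\]
Put $\chi_Y=\cD^{-1}z_Y$. Pull \eqref{eta} back by $\theta\mapsto r\theta$, divide by $r$, and apply Stokes' theorem. This gives
\[
\int_{\Sp^2}d\chi_Y\wedge\eta=\int_{\Sp^2}d\chi_Y\wedge\theta\,du=-\int_{\Sp^2}(d\chi_Y\wedge d\theta)\,u=-4\pi\,\E_\theta(z_Yu),
\]
where $u$ and the coefficients of $\eta$ are evaluated at $r\theta$. So $|\E z_Yu|\le\E\big(|d\chi_Y|\sqrt{\kappa_2Q}\big)$. From \eqref{cs} and \eqref{Q} we obtain
\[
t\,\Gamma(F_Y,F_Y)\le2\,\E\big(|d\chi_Y|^2\kappa_2+\la\nabla^2w\,z_Y,z_Y\ra\big).
\]
The sum $\sum_{Y\in\cY_l}|d\chi_Y|^2$ is rotation invariant, hence constant on $\Sp^2$. By \eqref{dirac} and \eqref{add} it is at most $Cl^3$. Also $\la\nabla^2w\,z_Y,z_Y\ra\le2Y^2\kappa_1+2|\nabla_SY|^2\kappa_2$. Therefore
\[
t\sum_{Y\in\cY_l}\Gamma(F_Y,F_Y)\le Cl\,(l^2+\eps^{-1})\,p .
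\]
Replacing $A$ by $AR$ replaces $v(\theta)$ by $R^Tv(R\theta)$, so Lemma \ref{bog} applies. It gives $\sum_Y[F_Y^2]\le C(l^2+\eps^{-1})[p]/t$. Summing over $l$ with the weights in $\cA$ proves (1).

(2) Now $b=0$ and $g=0$, so $\eta=\theta\,du$ and $|du|^2\le\kappa_2Q$ on $\Sp^2$. For $l\ge2$ put $\hat w_Y=\E(Yw)$ and $\chi_Y=(-\Delta_S)^{-1}(Y\theta)$. The function $Y\theta$ involves only the degrees $l\pm1$. So the constant $\sum_Y|d\chi_Y|^2$ is now at most $C/l$. Integration by parts gives
\[
|D\hat w_Y\,\psi|=|\E(Y\theta u)|\le\E\big(|d\chi_Y|\,|du|\big).
\]
Hence $t\sum_Y\Gamma(\hat w_Y,\hat w_Y)\le Cp/l$, and Lemma \ref{bog} gives $\sum_Y[\hat w_Y^2]\le C[p]/(tl^2)$. Since $w$ is even, the sum over $l\ge2$ is the mean variance.
\end{proof}

The next lemma connects these quantities with volumes in $\R^3$.

\begin{lem}\label{geo}
{\rm(1)} Let $\eps>0$, and let $S\subset\R^3$ be a convex body with support function $h_S$ and $\V_3(S)=\V_3(B_3)$. Then $\mu=\E h_S(v)$ is nonnegative, and
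\[
(1-C\eps)\,p\le\sqrt{\mu^2+C\cA}.
\]
{\rm(2)} Every norm $f$ on $\R^3$, restricted to $\Sp^2$, satisfies $(\E f)^2\le(\E f^{-3})^{-2/3}+C\Var f$.
\end{lem}

\begin{proof}
(1) Since $\E v=0$, the number $\mu$ is nonnegative and does not change when $S$ is translated.

We first show that $\E|v|\le Cp$. The field $v$ is the restriction to $\Sp^2$ of the gradient of the convex function $x\mapsto\E_r(w(rx)/r)$. So the matrix $P=\E\,\theta v^T$ is symmetric, and $\la v(\theta)-v(\theta'),\theta-\theta'\ra\ge0$. The latter expression has mean $2p$. Multiplying it by $\theta'$ and averaging over $\theta'$, we get
\[
\E|v/3+P\theta-a|\le2p,\qquad a=\E\la v,\theta\ra\theta .
\]
Testing against $1$ and against $\theta^T$ gives $|a|\le2p$ and $\|P\|\le3p$. Thus $\E|v|\le21p$.

We may assume that $h=h_S$ is smooth and that the Steiner point of $S$ is the origin. Then $h=h_0+\sum_{l\ge2}\sum_Y\hat h_YY$. Also $S\subset4h_0B_3$, because $h\ge\la x,\cdot\ra_+$ for $x\in S$. The surface area of $S$ is $4\pi\E(h^2-\frac12|\nabla_Sh|^2)$, and it is at least $4\pi$. Hence
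\begin{equation}\label{iso}
\sum_{l\ge2}\sum_Yl^2\hat h_Y^2\le\sum_{l\ge2}\sum_Y(l-1)(l+2)\hat h_Y^2\le2(h_0^2-1).
\end{equation}

The function $e^{\eps^2\Delta_S/2}h$ is the mean of $h\circ R$, where $R$ is Brownian motion on ${\rm SO}(3)$ at time $\eps^2$. The mean of $\tr R$ is $3e^{-\eps^2}$, so the mean of $|R-I|^2$ is at most $6\eps^2$. Let $z$ be the gradient of the $1$-homogeneous extension of this function. Then $z(\theta)$ is the mean of $R^T\nabla h(R\theta)$, and $\nabla h$ takes values in $S$. So $\dist(z(\theta),S)\le C\eps h_0$. Together with \eqref{iso}, this gives
\begin{align*}
\mu+C\eps h_0p\ge\E\la v,z\ra
&=h_0p+\sum_{l\ge2}e^{-\eps^2l(l+1)/2}\sum_Y\hat h_YF_Y\\
&\ge h_0p-\sqrt{2\cA}\sqrt{h_0^2-1}.
\end{align*}
Finally, $\mu+\sqrt{2\cA}\sqrt{h_0^2-1}\le h_0\sqrt{\mu^2+2\cA}$ by the Cauchy--Schwarz inequality.

(2) Normalize $\E f=1$. Then $f\le2$ on $\Sp^2$, so $f$ is $2$-Lipschitz. If $\min_{\Sp^2}f\le1/2$, then $\Var f\ge c$ and we are done. Otherwise Taylor's formula gives $\E f^{-3}\le1+C\Var f$, which implies the claim.
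\end{proof}

We now prove the estimates of Theorem \ref{main} under a weaker hypothesis.

\begin{thm}\label{tech}
Let $K,L$ be convex bodies in $\R^n$ such that
\begin{equation}\label{H}
\V_3(AB_3)\le M_L(A\R^3)\quad\text{for every }A\in\cK\text{ of rank }3 .
\end{equation}
Then $\V_n(K)\le e^{C\sqrt n\log n}\V_n(L)$. If $L$ is origin-symmetric, then $\V_n(K)\le n^C\V_n(L)$.
\end{thm}

\begin{proof}
\textbf{Step 1.} Normalization.

We may assume $\V_n(L)\le\V_n(K)$. The hypothesis is preserved by a common linear map and by separate translations. By John's theorem we may therefore assume that $B_n\subset K\subset nB_n$, and that $L$ lies between a centered ellipsoid with semiaxes $\lambda_1\le\dots\le\lambda_n$ and its $n$-fold dilate.

Apply \eqref{H} to the unit ball in the span of the three shortest axes. This gives $\lambda_1\lambda_2\lambda_3\ge n^{-3}$. Since $\prod\lambda_i\le n^n$, we get $\lambda_3^{n-3}\le n^{n+3}$. So $\lambda_3\le n^7$ and $\lambda_1\ge n^{-17}$, whence $L\supset n^{-17}B_n$. This settles bounded $n$, and we assume that $n$ is large.

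Let $\phi$ be the Minkowski functional of $\cK$ and $\|\cdot\|_L$ that of $L$. We have shown that
\begin{equation}\label{crude}
\|A\theta\|_L\le n^{18}\phi(A),\qquad A\in\cX,\ \theta\in\Sp^2 .
\end{equation}

\textbf{Step 2.} The interpolation.

Put $\eps=n^{-1/2}$ in the general case and $\eps=0$ in the symmetric case. Let $V=V_{K,\Lambda}$. For $\gamma\in(0,1)$, obtain $W$ by mollifying $\|\cdot\|_L$ with an even kernel supported in $\gamma B_n$ and adding $\gamma|x|^2/2$. Then $W$ is admissible, $W\ge\|\cdot\|_L$, and $\nabla W(x)-\gamma x$ lies in the polar body $L^\circ$. Consider
\[
\Phi_t=\Phi_V+t\,\Phi_W^\eps,\qquad0\le t\le n,
\]
and write $[\,\cdot\,]_t$ for the corresponding mean.

The symbol $O_\gamma$ denotes any term bounded by $C(n,K,L)\sqrt\gamma\,(1+|A|^2)$. From $\E W(X_y)\le\E W(Ay)$ we get $\gamma\,\E|X_y|^2\le C(n,L)(1+|A|^2)$. Hence $\gamma|A|(\E|X_y|^2)^{1/2}=O_\gamma$.

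By \eqref{min}, \eqref{app} and \eqref{kms}, we have $\Lambda[\delta_K]_t\le[\Phi_V]_t\le n+1$. Using \eqref{pen}, fix $\Lambda$ so large that
\[
[(\phi^2-1)_+]_t\le1/n\quad\text{for all }t\text{ and }\gamma .
\]
Then $[|A|^2]_t$ is bounded uniformly in $t$ and $\gamma$. Fix $\gamma$ so small that each of the finitely many terms $O_\gamma$ below has mean at most $1/n$ for every $t$.

By \eqref{crude}, $\Phi_W^\eps\le\E W(Ay)\le2n^{18}\phi+O_\gamma$. So
\begin{equation}\label{small}
[\Phi_W^\eps]_t\le4n^{18}.
\end{equation}
Convexity and $\E\nabla W(X_y)=0$ give
\[
\Phi_W^\eps\le W(0)+\E\la\nabla W(X_y),X_y\ra=W(0)+\E\,r s(r).
\]
Split the last mean at $\tau=30\log n$. On the tail use $\la\nabla w,\theta\ra\le n^{18}\phi+\gamma|A||X_y|$. We obtain $\Phi_W^\eps\le(1+30\eps\log n)p+\phi/n+O_\gamma$, and hence
\begin{equation}\label{Pp}
[\Phi_W^\eps]_t\le(1+30\eps\log n)\,\alpha+C/n,\qquad\alpha=[p]_t .
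\end{equation}

\textbf{Step 3.} The bound for $\alpha$.

Almost every $A$ has rank $3$. For such $A$, apply \eqref{H} to $A/\phi(A)$. It provides a convex body $S\subset\R^3$ with $\V_3(S)=\V_3(B_3)$ such that $AS$ has a translate in $\phi(A)L$.

In the general case, Jensen's inequality and $\E\nabla W(X_y)=0$ give
\[
\E h_S(v)\le\E h_{AS}(\nabla W(X_y))\le\phi\,\E h_L(\nabla W(X_y))\le\phi+O_\gamma .
\]
By Lemma \ref{geo}(1), $(1-C\eps)p\le\sqrt{1+C\cA}+(\phi-1)_++O_\gamma$. Take means and use Lemma \ref{round}(1) to get
\[
(1-C\eps)\alpha\le\sqrt{1+C\alpha/(t\eps)}+C/n .
\]
If $\alpha\ge1$, we absorb the last term on the left, square, and divide by $\alpha$. So in all cases $\alpha\le1+C\eps+C/(t\eps)$. By \eqref{Pp},
\begin{equation}\label{gen}
[\Phi_W^\eps]_t\le1+\frac{C\log n}{\sqrt n}+\frac{C\sqrt n}t .
\end{equation}

In the symmetric case, let $f(x)=\|Ax\|_L$. The central sections of $L$ are maximal, so \eqref{H} says that $(\E f^{-3})^{-1/3}\le\phi$. Also $w=f+O_\gamma$ on $\Sp^2$, and $p\le\E f+O_\gamma$. Lemma \ref{geo}(2) gives $p\le\sqrt{1+C\Var_\theta w}+(\phi-1)_++O_\gamma$. By Lemma \ref{round}(2), $\alpha\le\sqrt{1+C\alpha/t}+C/n$. Arguing as before, and recalling that $t\le n$, we get
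\begin{equation}\label{sym}
[\Phi_W]_t\le1+C/t .
\end{equation}

\textbf{Step 4.} Integration.

We integrate \eqref{var}, using \eqref{small} for $t\le n^{-18}$ and \eqref{gen} or \eqref{sym} for larger $t$. The result is
\[
\log Z(\Phi_0)-\log Z(\Phi_n)=\int_0^n[\Phi_W^\eps]_t\,dt\le n+\ell ,
\]
where $\ell=C\sqrt n\log n$ in the general case and $\ell=C\log n$ in the symmetric case. By Theorem \ref{mix} and \eqref{app}, $Z(\Phi_0)\ge(2\pi)^ne^{-1}\V_n(K)$. Since $\Phi_n\ge\Phi_{nW}$, \eqref{mono} and Theorem \ref{mix} give
\[
Z(\Phi_n)\le(2\pi)^n\int e^{-n\|x\|_L}dx=(2\pi)^n\,\frac{n!}{n^n}\V_n(L).
\]
By Stirling's formula, $\V_n(K)\le C\sqrt n\,e^\ell\,\V_n(L)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $A\in\cK$ have rank $3$. If $m=3$, then $\V_3(AB_3)\le M_K(A\R^3)\le M_L(A\R^3)$, which is \eqref{H}.

Let $m=2$ and $L=-L$. Each central planar section of $AB_3$ has a translate in $K$, so its area is at most that of the section of $L$ by the same plane. Thus $\|A\theta\|_L^{-2}$ has mean at least $1$ on every great circle, and hence on $\Sp^2$. By Jensen's inequality $\E\|A\theta\|_L^{-3}\ge1$, which is again \eqref{H}. In both cases Theorem \ref{tech} applies.
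\end{proof}

\section{\bf Proof of Theorem \ref{sharp}}

\begin{proof}[\bf Proof for $m=1,2$]
Let $L=T=\{x\in\R^{n+1}:x_j\ge0,\ \sum x_j=1\}$. Then
\[
T-T=\Big\{x:\sum x_j=0,\ \sum|x_j|\le2\Big\},\qquad\V_n(T-T)=\binom{2n}n\V_n(T).
\]
For $m=1$, the body $K=\frac12(T-T)$ has the same maximal chords as $T$.

For $m=2$ take $K=\frac1\pi(T-T)$. Let $E$ be a plane in $\{\sum x_j=0\}$, and let $q_j$ be the projections onto $E$ of the coordinate vectors. Since $\sum q_j=0$, there is a polygon $P\subset E$ with outer normals $-q_j$ and edge lengths $\lambda|q_j|$, edges with the same normal direction being merged. Choose the scale so that $\lambda=2\V_2(P)$. Then the numbers $b_j=h_P(-q_j)$ sum to $1$, and $b+P\subset T$.

The projection body of $P$ has support function $\frac\lambda2\sum|\la q_j,\cdot\ra|$, so its polar satisfies $(T-T)\cap E=\lambda\Pi^*P$. Petty's projection inequality $\V_2(P)\V_2(\Pi^*P)\le\pi^2/4$ now gives $M_K(E)\le\V_2(P)\le M_T(E)$.

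The two volume ratios are $\binom{2n}n2^{-n}$ and $\binom{2n}n\pi^{-n}$, and both grow exponentially.
\end{proof}

\noindent{\bf Remark 2.} Under the hypothesis \eqref{H} alone, a polynomial loss is unavoidable. Take $K=T$ and $L=\frac14(T-T)$. If $AB_3$ has a translate in $T$, then the $n+1$ rows of $A$ satisfy $\sum|q_j|\le1$, that is, $\E\|A\theta\|_L\le1$. So \eqref{H} holds by Jensen's inequality, while $\V_n(K)/\V_n(L)\sim\sqrt{\pi n}$.

\begin{proof}[\bf Proof for $m\ge4$]
Here constants may depend on $m$. Let $\beta$ be the first coordinate of a uniform point of $\Sp^{m-1}$. For $a>0$, the density of $a\beta$ is proportional to $k_a(x)=(1-x^2/a^2)_+^{(m-3)/2}$. Define an even function on $\R$ by
\[
\varphi_0=\delta\mathbf 1_{[0,1/2]}-\mathbf 1_{[1-\delta,1]}+C_0\mathbf 1_{(1,1+\delta]}\quad\text{on }[0,\infty).
\]
For large $C_0$ and small $\delta$ we have $\int\varphi_0k_a\ge0$ for all $a$. This is clear for $a\le1-\delta$. For $1-\delta\le a\le1+2\delta$, the first term contributes at least $c\delta$ and the second at least $-C\delta^{3/2}$. For larger $a$ we have $k_a(1+\delta)\ge c\,k_a(1-\delta)$, so the third term dominates the second. Also $\int_{-1}^1\varphi_0e^{-x^2/2}<0$. Choose an even $\varphi\in C_c^\infty(\R)$ with $\varphi\ge\varphi_0$ that retains this last property.

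Put $v_1=\max\{x^2/2,\ x^2/4+R(|x|-1)\}$, with $R$ so large that $\int\varphi e^{-v_1}<0$. For small $s>0$, the function $v_2=v_1-s\varphi$ is convex and $\int e^{-v_2}<\int e^{-v_1}$. The functions $f_i=v_i-x^2/2$ are Lipschitz with compact support, and $\E f_2(a\beta)\le\E f_1(a\beta)$ for all $a\ge0$.

For small $\kappa>0$, define origin-symmetric convex bodies
\[
K_i=\{U_i\le n/2\},\qquad U_i(x)=|x|^2/2+\sum_{j\le\kappa n}f_i(x_j).
\]
Since $|f_i(\lambda x)-f_i(x)|\le C|\lambda-1|$ for $\lambda$ near $1$, their radial functions satisfy
\[
\rho_{K_i}(u)=\sqrt n\Big(1-\frac1n\sum_{j\le\kappa n}f_i(\sqrt n\,u_j)+O(\kappa^2)\Big)
\]
uniformly on $\Sp^{n-1}$. If $u$ is uniform on the unit sphere of some $E\in G(n,m)$, each $u_j$ is distributed as a multiple of $\beta$. Hence $K=K_1$ and $L=(1+C\kappa^2)K_2$ satisfy $M_K\le M_L$.

Clearly $\V_n(K_2)\le e^{n/2}\int e^{-U_2}$. To bound $\V_n(K_1)$ from below, let $X$ have independent coordinates. Those with $j\le\kappa n$ have density proportional to $e^{-v_1}$. The others are centered Gaussian, with variance $\sigma^2=1+O(\kappa)$ chosen so that $\E U_1(X)=n/2$. Since $\log(e\sigma^2)=\sigma^2+O(\kappa^2)$, the entropy of $X$ is
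\[
H=n/2+\log\int e^{-U_1}+O(\kappa^2n).
\]
By the central limit theorem and the law of large numbers, with probability at least $1/3$ the point $X$ lies in $K_1$ and its density there is $e^{-H+o(n)}$. So $\V_n(K_1)\ge e^{H-o(n)}$, and
\[
\log\frac{\V_n(K)}{\V_n(L)}\ge(c\kappa-C\kappa^2)n-o(n).
\]
It remains to fix $\kappa$ small enough.
\end{proof}

\end{document}
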